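# Connected Pores at Low Porosity in a Growth Model for Sedimentary Rocks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study three-dimensional ballistic deposition of unit cubes mixed with a fraction $F$ of flat-lying rods of length $\ell$. The case $\ell=2$ is the sandstone model of Tarafdar and Roy. We prove that the pore space becomes connected at a porosity $P$ of order $1/\ell$. When $\ell P$ is large, an infinite pore cluster contains almost all pores by number. When $\ell P$ is small, almost all cavities are individually sealed. Deposition alone can therefore produce a connected pore space of arbitrarily small porosity. We also obtain the sharp small-$F$ law for $P$ with an error term and show that the pore space is not a volume fractal. For fixed $\ell$, the connected share of the pore volume vanishes as $F\to0$.

## 1 Introduction

A growth model for a porous rock has to account for the amount of empty space and for its connectivity. The second task is harder, since real rocks transmit fluid at porosities far below the threshold of random percolation.

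Tarafdar and Roy [1] proposed ballistic deposition of two grain sizes as such a model. Their simulations suggested a porosity logarithmic in the fraction of large grains, and a pore space that is fractal on large scales. They asked whether the pores stay connected below the random percolation threshold.

We treat these questions rigorously, with the length of the large grain as a parameter. The main result determines the order of the porosity at which the pores connect. It tends to zero as the grains become longer.

Section 2 reviews earlier work. Section 3 defines the model and states the results, and Section 4 proves them. Section 5 discusses their bearing on transport, and Section 6 lists what remains open.

## 2 Sedimentary Rocks: Connectivity and Earlier Work

Archie's law for conductivity and Kozeny's formula for permeability both presuppose connected pores. Independent vacancies on the cubic lattice connect only above a porosity of about 31%. Grain consolidation models reach about 3%, but they enlarge the grains after placing them [2].

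The closest earlier work is that of Silveira and Aarão Reis [3], for $\ell=2$. They found $P\sim F^{1/2}$ by simulation and by a scaling argument of the kind used for other competitive growth models [4]. They located a percolation transition numerically at $F\approx0.04$, where the porosity is 20–25%. A variant in which grains topple has also been simulated [5].

Rigorous work on ballistic deposition covers the growth speed [6,7], stationary surfaces [8] and height fluctuations [7,9]. We know of no earlier proof that the pores of a ballistic deposit percolate.

Several ideas below are borrowed. The path representation and the subadditive approach to the speed follow [6,7]. Bounding height differences by the speed is the idea of [8]. Strong approximation of path maxima by Brownian ones appears in [10]. For independently placed rods, a threshold inversely proportional to the aspect ratio is the familiar excluded-volume rule [11]. Our pores, however, all depend on one rough surface, and the proofs must handle that dependence.

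## 3 The Model

The substrate is $\mathbb Z^2$, and its sites label the *columns*. A *position* is a set of $\ell\ge2$ consecutive columns in the $X$ or $Y$ direction. Grains arrive by independent Poisson processes. Rods arrive at each position at rate $1/(2\ell^2)$, and cubes at each column at rate

$$\lambda=\frac{1-F}{\ell^2F},\qquad 0<F\le1 .$$

Thus a fraction $F$ of the grains are rods, and each column is hit by rods at rate $1/\ell$.

The heights $h_x(t)$ start at zero. A cube raises its column by one. A rod $\omega=(R,t)$, arriving at position $R$ at time $t$, lands at level

$$H(\omega)=1+\max_{x\in R}h_x(t-),$$

and all columns of $R$ take this height.

The sites $(x,k)$ with $x\in R$ and $h_x(t-)<k<H(\omega)$ stay empty forever. They are the *pore sites*. Those in one column form a *shaft*, possibly empty, and the shafts of $\omega$ form its *cavity*. Clusters are defined by nearest-neighbour adjacency. A cavity is *sealed* if it touches no other cavity.

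We consider the following averages in the final deposit.

- $P$ is the expected fraction of pore sites among levels $1,\dots,N$ of a column, as $N\to\infty$.
- The effective porosity $P_{\rm eff}$ counts only pore sites in infinite clusters.
- $S$ is the corresponding number of pore–solid faces per site.
- $\theta$ is the expected number of rods hitting a given column by time $T$ whose shaft there is nonempty and lies in an infinite cluster, divided by $T/\ell$, as $T\to\infty$.

Statements about $P_{\rm eff}$, $S$ and $\theta$ apply to both upper and lower limits. The letters $c,C$ denote positive constants **independent of $\ell$ and $F$**, which may change from line to line. We write $\asymp$ for equality up to such constants.

**Theorem 1 (porosity).** *The limit $P$ exists, and $P\asymp\min(1,\ell\sqrt F)$. The number $M(N)$ of pore sites in $\{1,\dots,N\}^3$ satisfies $M(N)/N^3\to P$ in $L^1$. There are constants $\gamma_\ell\in[c,\sqrt{2-2/\ell}\,]$ such that*

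$$\bigl|P-\gamma_\ell\,\ell\sqrt F\bigr|\le C\ell^2F\log\frac1{\ell^2F}\qquad\text{whenever }\ell^2F\le\tfrac12 .$$

**Theorem 2 (connectivity).**

*(a) There is an absolute constant $C_0$ with the following property. If $\ell P\ge C_0$, then almost surely some pore cluster is unbounded both horizontally and vertically, and*

$$\theta\ge1-C(\ell P)^{-c},\qquad P_{\rm eff}\ge cP .$$

*(b) For all $\ell$ and $F$, the long-run fraction of rods whose cavity is not sealed is at most*

$$8(\ell+1)\frac{P}{1-P}.$$

*The same bound therefore holds for $\theta$.*

So $\theta$ passes from near 0 to near 1 when $P$ is of order $1/\ell$, that is, when $F$ is of order $\ell^{-4}$.

**Theorem 3 (effective porosity and surface area).** *Fix $\ell$ and let $F\to0$. The share of the pore volume lying in sealed cavities tends to one, so $P_{\rm eff}/P\to0$. For $\ell=2$ we also have $S/P\to4$.*

## 4 Analysis of the Growth Process

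Put $\sigma=\sqrt{1+\lambda}$, so that $1/\sigma\asymp\min(1,\ell\sqrt F)$. We repeatedly use Mecke's formula [12]: the expected number of Poisson points with a given property is the integral, against the intensity, of the probability that an added point has that property.

A *path* is a function of time with values in $\mathbb Z^2$. It may jump only when a rod arrives, from one column of that rod to another. Its *weight* is the number of grains that hit the column it occupies, where a rod at which it jumps counts once. The growth rule gives

$$h_x(t)=\max_{\pi:\,\pi(t)=x}\bigl[h_{\pi(s)}(s)+\text{weight of }\pi\text{ on }(s,t]\bigr].\tag1$$

Followed backwards from $(x,t)$, a path meets cubes at rate $\lambda$ and rods at rate $1/\ell$. It has $\ell$ continuations at each rod. If $n(\pi)$ and $J(\pi)$ count its cubes and rods in $(0,t]$, then

$$E\sum_{\pi:\,\pi(t)=x} p^{n(\pi)}r^{J(\pi)}=\exp\{t[\lambda(p-1)+r-1/\ell]\}.\tag2$$

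In particular there are finitely many such paths, so the process is well defined.

### 4.1 Porosity and Fractal Nature

**Growth speed.** Let $u(t)=h_0(t)-\lambda t$ and $m(t)=Eu(t)\ge0$. Taking $p=r=e^{1/\sigma}$ in (2) gives

$$Ee^{u(t)/\sigma}\le e^{4t},\qquad m(t)\le4\sigma t.\tag3$$

Cut time into windows. Working backwards, choose in each window a heaviest path ending where the previously chosen path starts. We call the result the *greedy path*. By translation invariance, its weights in the different windows are independent, and a window of length $s$ contributes a copy of $h_0(s)$.

By (1), $m$ is superadditive, so $m(t)/t\to w:=\sup_s m(s)/s\le4\sigma$. The law of large numbers for the greedy path shows that the negative part of $u(t)/t-w$ tends to zero in $L^1$. Since the mean also tends to zero,

$$h_0(t)/t\to v:=\lambda+w\quad\text{in }L^1.\tag4$$

The pore sites created in column 0 by time $T$ are exactly those below $h_0(T)$. Hence, for any class of pore sites in that column, the number below level $N$ differs by $o(N)$ in $L^1$ from the number created by time $N/v$. We may therefore compute densities as creation rates divided by $v$.

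Solid sites are created at rate $\lambda+1/\ell$, so

$$P=\frac{w-1/\ell}{v},\qquad \frac P{1-P}=\frac{w-1/\ell}{\lambda+1/\ell}.\tag5$$

The pore fraction of each column converges to $P$ in $L^1$. Averaging over $N^2$ columns proves $M(N)/N^3\to P$.

**Depth of a column.** For a column $y$ and a position $R$, put

$$D(y,R,t)=\max_{x\in R}h_x(t-)-h_y(t-).$$

For $y\in R$, this is the length of the shaft that a rod $(R,t)$ would create at $y$. By symmetry, its mean $d(t)$ does not depend on $y$ or $R$. Mecke's formula gives

$$\bar d:=\lim_{T\to\infty}\frac1T\int_0^Td(t)\,dt=\ell(w-1/\ell)=\ell vP.\tag6$$

We need one elementary fact. If $\xi,\xi'$ are independent Poisson variables with a common mean $\mu\ge\lambda/2$, then

$$\Pr(1+\xi-\xi'\ge\sigma/2)\ge1/32.\tag7$$

For $\lambda<1$ this follows from symmetry. For $\lambda\ge1$, the variable $Z=\xi-\xi'$ has $EZ^2=2\mu$ and $EZ^4=2\mu+12\mu^2\le16\mu^2$. The Paley–Zygmund inequality gives $\Pr(Z^2\ge\mu)\ge1/16$, and (7) follows by symmetry because $\sqrt\mu\ge\sigma/2$.

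For $\ell\ge12$, tile the substrate by squares of side $b=\lfloor\ell/4\rfloor\ge3$. A rod *spans* a square if it crosses it from side to side. The following facts are immediate.

- An $X$-rod and a $Y$-rod spanning the same square share a column.
- A rod through a column $y$ spans a neighbour of the square containing $y$.
- Rods that span two given adjacent squares and avoid a given column arrive at rate at least $(b-1)(\ell-2b+1)/(2\ell^2)\ge c$.

The *age* $\alpha_y(t)$ is the time since the last rod hit $y$ strictly before $t$. It equals $t$ if there was none. The next lemma shows that old columns lie deep, for a purely local reason.

**Lemma 1.** *There is an absolute constant $c_1>0$ with the following property. Let $\ell\ge12$, and let $y$ lie in $R$ or next to it. There is an event $A(y,R,t)$, determined by the grains arriving before $t$ within distance $C\ell$ of $y$, on which*

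$$D(y,R,t)\ge c_1\sigma\alpha_y(t).$$

*Moreover, $\Pr\bigl(A(y,R,t)^c\mid\alpha_y(t)=s\bigr)\le Ce^{-cs}$.*

*Proof.* Condition on $\alpha_y(t)=s$ and on the position $R'$ of the last rod through $y$. If there was none, treat any position through $y$ as a rod landing at level 0 at time 0. At time $t-s$, all columns of $R'$ have the same height as $y$. In $(t-s,t)$, the cubes and the rods avoiding $y$ keep their Poisson law. We use only these grains.

A time-ordered chain of rods in which consecutive rods meet defines a path, which sits on the shared columns. We build such a chain starting from $R'$.

By symmetry, let $R$ point in the $Y$ direction. We can choose squares $Q$ and $Q'$, at most three steps apart, spanned by $R$ and $R'$ respectively. To advance the chain by one square, wait for a rod spanning both the current square and the next. If necessary, first wait for a perpendicular rod spanning the current square. After at most seven waits, each of rate at least $c$, the chain ends in an $X$-rod spanning $Q$. This happens before time $t-s/2$, except with probability $Ce^{-cs}$.

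Take $\lfloor s/2\rfloor$ disjoint unit intervals in $(t-s/2,t)$. Call an interval *useful* if both of the following occur:

- in its first half, two $Y$-rods spanning $Q$ arrive on different lattice lines;
- in its second half, an $X$-rod spanning $Q$ arrives.

The intervals are useful independently, each with probability at least $c$. In each useful interval, extend the chain by one of the two $Y$-rods and then by the $X$-rod. After the last extension, sit until time $t$ on the column shared by the last $X$-rod and $R$.

Let $\pi_1$ always take the first $Y$-rod, and let $\pi_2$ always take the second. Given the rods, each path collects a Poisson$(\lambda s)$ number of cubes. During the $i$th extension, the two paths occupy different lattice lines for a time of at least $1/2$. There they collect independent Poisson numbers $\xi_i,\xi_i'$ of cubes, with a common mean of at least $\lambda/2$. Different extensions are independent, given the rods.

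Taking the better option in every extension gives a path of weight at least

$$\tfrac12\bigl(n(\pi_1)+n(\pi_2)\bigr)+\sum_i\bigl(2+\tfrac12|\xi_i-\xi_i'|\bigr).$$

By (7), each term of the sum is at least $\sigma/4$ with probability at least $1/32$. For a small absolute $c_1$, the binomial Chernoff bound shows that the sum is at least $3c_1\sigma s$, except with probability $Ce^{-cs}$.

By Bernstein's inequality, $n(\pi_1)$, $n(\pi_2)$ and the number of cubes falling on $y$ all lie within $c_1\sigma s$ of $\lambda s$, except with probability $Ce^{-cs}$. Let $A(y,R,t)$ be the event that none of these exceptions occurs. On it, (1) shows that the path ends at least $c_1\sigma s$ above $y$. ∎

**Order of the porosity.** We claim that $d(t)\ge c\sigma\ell$ for large $t$.

For $\ell\ge12$, take $y\in R$, so that $D\ge0$. Choose an absolute $s_0$ for which the failure probability in Lemma 1 is at most $1/2$ when $s\ge s_0$. The age exceeds $\max(s_0,\ell)$ with probability at least $c$, which proves the claim.

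For $\ell<12$, take adjacent $x,y\in R$. With probability at least $c$, exactly two rods hit $\{x,y\}$ during $(t-1,t)$: first one covering both columns, before $t-1/2$, and then one covering only $x$. On this event $h_x-h_y\ge1+\xi-\xi'$, with $\xi,\xi'$ as in (7). The claim again follows.

Now (3), (5) and (6) give

$$c\sigma\le vP\le4\sigma,\qquad v\asymp\sigma^2,\qquad P\asymp1/\sigma.\tag8$$

**The sharp constant.** Keep the rods, and replace the cubes by independent standard Brownian motions, one on each column. The *Brownian weight* of a path is the sum of the increments it collects. Let $g(t)$ be the largest Brownian weight of a path on $(0,t]$ ending at column 0. Its law does not depend on $F$.

The count behind (2) gives $Ee^{ag(t)}\le\exp\{t(a^2/2+1-1/\ell)\}$ for $a>0$. The greedy argument and optimisation over $a$ then give

$$\gamma_\ell:=\lim_{t\to\infty}Eg(t)/t\le\sqrt{2-2/\ell}.$$

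We use the Komlós–Major–Tusnády theorem in the form given in [13]. A unit-rate Poisson process $\Pi$ and a standard Brownian motion $B$ can be coupled so that

$$\Gamma=\sup_{s\ge0}\frac{|\Pi(s)-s-B(s)|}{\log\max(2,s)}$$

satisfies $\kappa:=Ee^{a\Gamma}<\infty$ for some $a>0$.

Let $\lambda>0$. Given the rods, cut the time axis of each column at its rod hits and at the integers. On each piece use an independent copy of this coupling. Generate the cubes from $\Pi(\lambda\,\cdot)$ and the Brownian increments from $B(\lambda\,\cdot)/\sqrt\lambda$.

For integer $n$, a path on $(0,n]$ with $J$ rods consists of at most $n+J$ whole pieces. Its weight minus $\lambda n$ differs from $\sqrt\lambda$ times its Brownian weight by at most

$$C\log(2+\lambda)\Bigl(J+\sum\Gamma\Bigr),$$

where the sum runs over its pieces. By (2), with $p=1$ and $r=e^a\kappa$,

$$E\sum_\pi e^{a(J+\sum\Gamma)}\le\kappa^n\exp(ne^a\kappa)\le e^{Cn}.$$

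Jensen's inequality therefore bounds the expected maximal error over all paths ending at column 0:

$$E\max_\pi\bigl|\text{weight}-\lambda n-\sqrt\lambda\,(\text{Brownian weight})\bigr|\le Cn\log(2+\lambda).\tag9$$

Dividing by $n$ and letting $n\to\infty$ gives

$$|w-\gamma_\ell\sqrt\lambda|\le C\log(2+\lambda).\tag{10}$$

For $\lambda\ge1$, (5) now yields $P=\gamma_\ell\lambda^{-1/2}+O(\lambda^{-1}\log(2+\lambda))$. Substituting the value of $\lambda$ gives the stated expansion. Comparison with (8) as $F\to0$ gives $\gamma_\ell\ge c$. This proves Theorem 1. ∎

### 4.2 Connectivity

**Proof of Theorem 2(b).** Two shafts in one column are separated by a rod, so cavities can touch only sideways.

Suppose the cavity of $\omega=(R,t)$ touches that of a later rod $\omega'$. Then $\omega'$ hits a column $y$ while $h_y<H(\omega)-1$, where $y$ is one of the $2\ell+2$ columns adjacent to $R$ and outside it. Every grain raises $h_y$ by at least one. So $\omega'$ is among the first $D(y,R,t)^+$ grains to hit $y$ after time $t$. Independently of the past, each of these grains is a rod with probability $q=1/(\ell\lambda+1)$.

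If $x\in R$ is adjacent to $y$ and $R''$ is a position containing both, then

$$D(y,R,t)^+\le D(x,R,t)+D(y,R'',t).$$

The left side therefore has mean at most $2d(t)$. By (5) and (6), the long-run mean number of later cavities touching a given one is at most

$$(2\ell+2)\cdot2q\bar d=4(\ell+1)\frac P{1-P}.$$

In each touching pair whose later rod arrives by time $T$, the earlier rod also arrives by time $T$. Counting these pairs per unit area gives the same bound for earlier neighbours. Adding the two bounds proves (b), since a sealed cavity is finite. ∎

**Proof of Theorem 2(a).** A cavity is a thin wall, interrupted where its rod rests on the deposit. We show that these interruptions are usually bridged by the cavities of the supporting rods.

Put $\eta=\sigma/\ell$. By (8), $\eta\asymp1/(\ell P)$, so we may assume that $\eta$ is as small as needed. Note that $\ell\ge1/\eta$. Set

$$K=C_1\log(1/\eta),\qquad L=\ell\sqrt\eta,$$

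with $C_1$ a large absolute constant. For small $\eta$ we have $K<\eta^{-1/2}\le L\le\ell$. Call a column *young* if its age is at most $K$.

A rod $\omega'=(R',t')$ with $t'\ge3\ell$ is *good* if it satisfies two conditions.

**(G1)** $A(y,R',t')$ holds for every $y\in R'$ that is not young at time $t'$.

**(G2)** Every rod $\omega=(R,t)$ that meets $R'$ and has $t'-K\le t<t'$ is perpendicular to $R'$. Moreover, if $z$ is the crossing column or one of its neighbours in $R'$, then:

1. no rod other than $\omega$ hits $z$ during $(t-L,t')$;
2. $A(z,R,t)$ holds;
3. fewer than $c_1\sigma L$ cubes hit $z$ during $(t,t')$.

Goodness depends only on grains within distance $C\ell$ of $R'$.

**Lemma 2.** *If $\omega'$ is good, the sites $(y,H(\omega')-1)$, for $y\in R'$ not young, are pore sites in a single cluster $\mathcal C(\omega')$. If two good rods meet and arrive within time $K$ of each other, their clusters coincide.*

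*Proof.* By (G1) and Lemma 1, the columns that are not young have positive depth. So the listed sites are pore sites, and those in consecutive columns are adjacent.

The young columns of $R'$ are exactly the crossing columns in (G2). Let $x$ be one, with rod $\omega=(R,t)$, and let $y\in R'$ be adjacent to $x$. By condition 1, $y$ is not young at time $t'$, and both $x$ and $y$ have age at least $L$ at time $t$. By condition 2, both have depth at least $c_1\sigma L$ with respect to $(R,t)$. In particular, $(x,H(\omega)-1)$ is a pore site.

Conditions 1 and 3 give

$$h_y(t'-)<h_y(t-)+c_1\sigma L\le H(\omega)-1.$$

Also $H(\omega')>H(\omega)$, because the rods meet. Thus $(y,H(\omega)-1)$ belongs to the shaft of $\omega'$ at $y$. It is adjacent to $(x,H(\omega)-1)$.

This holds for each neighbour $y$ of $x$ in $R'$. Every young column is therefore bridged, which proves the first statement. If $\omega$ is good as well, then $(x,H(\omega)-1)\in\mathcal C(\omega)$, since $x$ is not young at time $t$. This proves the second. ∎

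**Lemma 3.** *A rod added at a fixed $(R',t')$, with $t'\ge3\ell$, fails to be good with probability at most $C\eta^{1/3}$.*

*Proof.* The age of a column has density at most $1/\ell$ on $(0,t')$, together with an atom at $t'$. Summing Lemma 1 over the $\ell$ columns, (G1) fails with probability at most

$$\int_K^\infty Ce^{-cs}\,ds+C\ell e^{-c\ell}\le C\eta,$$

provided $C_1$ is large.

Parallel rods meeting $R'$ arrive at rate at most $1/\ell$. They violate (G2) with probability at most $K/\ell$.

Perpendicular rods meeting $R'$ arrive at rate $1/2$. Add one at a fixed place and time, and consider one of its at most three columns $z$.

- Condition 1 fails with probability at most $(L+K)/\ell\le2\sqrt\eta$.
- Condition 1 holds and condition 2 fails with probability at most $Ce^{-cL}\le C\sqrt\eta$, by Lemma 1.
- Condition 3 fails with probability at most $\lambda K/(c_1\sigma L)\le CK\sqrt\eta$, by Markov's inequality.

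By Mecke's formula, the total failure probability is at most $CK^2\sqrt\eta\le C\eta^{1/3}$. ∎

*The infinite cluster.* Divide the time after $3\ell$ into slots of length $K/2$. Call a square $Q$ *open* in a slot if:

- every rod meeting $Q$ in that slot is good;
- for each of the four neighbours of $Q$, a rod spanning both $Q$ and that neighbour arrives in the slot.

Rods meet $Q$ at rate at most $1/2$. By Lemma 3, $Q$ is closed with probability at most

$$4e^{-cK}+CK\eta^{1/3}\le\eta^{1/4},$$

for large $C_1$ and small $\eta$.

An open square is spanned by good rods of both directions, and each $X$-rod among them meets each $Y$-rod. By Lemma 2, all rods spanning it in that slot have the same pore cluster. Adjacent open squares share a spanning rod, and hence share this cluster. A square that is open in two consecutive slots has the same cluster in both, again by Lemma 2.

The state of a square depends only on grains within $C$ squares of it. So in a fixed slot, any $n$ given squares are all closed with probability at most $\eta^{cn}$.

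We now apply Peierls' argument. A square outside every infinite open cluster is either closed or surrounded by a circuit of closed squares, with diagonal steps allowed. There are at most $n8^n$ such circuits of length $n$. Hence

$$\Pr(Q\text{ is in no infinite open cluster})\le C\eta^c.\tag{11}$$

The same count excludes infinite closed paths. By planar duality and ergodicity, each slot almost surely has exactly one infinite open cluster.

For small $\eta$, a given square belongs to the infinite open clusters of two consecutive slots with positive probability. By ergodicity, some square almost surely does so. The infinite open clusters of all slots therefore yield one pore cluster $\mathcal C$, which is horizontally unbounded.

For any $k$, all columns of a given square exceed height $k$ at the start of a sufficiently late slot with probability above $1/2$. By (11) and ergodicity, some square of that slot's infinite open cluster has this property. Hence $\mathcal C$ reaches above level $k$, and it is vertically unbounded.

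*Its density.* Fix a slot and a square $Q$. A *hit* is a pair consisting of a rod in that slot and a column of $Q$ that it covers. The expected number of hits is $b^2K/(2\ell)\ge cbK$. Their number is at most $b$ times a Poisson variable of mean at most $K/4$, so its second moment is at most $b^2K^2$.

Suppose all four neighbours of $Q$ lie in the infinite open cluster. Every rod meeting $Q$ spans one of them, so it is good and its cluster is $\mathcal C$. Every hit on a column that is not young then has its shaft in $\mathcal C$.

By (11) and the Cauchy–Schwarz inequality, failure of this supposition accounts for a fraction at most $C\eta^c$ of the expected hits. Young columns account for a fraction at most $K/\ell\le\sqrt\eta$. Translation invariance of the deposit gives $\theta\ge1-C\eta^c$.

Finally, by Lemma 1, a hit has a shaft of length at least $c_1\sigma\ell$ with probability at least $e^{-1}(1-Ce^{-c\ell})\ge1/4$. Once $\theta\ge7/8$, at least one eighth of the hits have such a shaft in an infinite cluster. Hits occur at rate $1/\ell$ per column, so (8) gives

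$$P_{\rm eff}\ge\frac{c_1\sigma}{8v}\ge\frac{c_1}{32}P.\qquad∎$$

### 4.3 Effective Porosity and Specific Surface Area

We prove Theorem 3, keeping $\ell$ fixed. Theorem 2(b) counts cavities. To pass to volume, we must exclude the possibility that a few very long shafts hold much of the pore space.

**Returning paths.** Let $g^\circ(n)$ be the largest Brownian weight of a path on $(0,n]$ that starts and ends at column 0. We claim that

$$\liminf_{n\to\infty}Eg^\circ(n)/n\ge\gamma_\ell.\tag{12}$$

Fix a small $\varepsilon>0$, and choose $s$ with $Eg(s)/s\ge\gamma_\ell-\varepsilon$. Run the Brownian greedy path backwards from $(0,n)$ through $\lfloor(1-\varepsilon)n/s\rfloor$ windows of length $s$.

Its displacements in the windows are independent, identically distributed and, by (2), integrable. They are symmetric, since the starting column of a heaviest Brownian path is almost surely unique. So the greedy path starts at a column $z$ with $|z|=o(n)$ in probability.

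The initial time interval has length at least $\varepsilon n$. In it, walk from 0 to $z$ one lattice step at a time, each time waiting for a rod that covers the step, and then stay at $z$. This succeeds with probability tending to one. The connecting path is independent of the Brownian increments in that interval, so its weight is $o(n)$ in probability.

Thus $g^\circ(n)/n\ge(1-\varepsilon)(\gamma_\ell-\varepsilon)-o(1)$ with probability tending to one. The constant path shows that $E\,g^\circ(n)^-=o(n)$. This proves (12).

**Long shafts.** Fix $\varepsilon>0$. For the window $(jn,(j+1)n]$ define:

- $G_j$, the largest weight in the original model of a path from column 0 to column 0;
- $N_j$, the number of grains hitting column 0;
- $V_j$, the number of pore sites created in column 0.

By (9), (10) and (12), there is an integer $n$ such that, for all sufficiently large $\lambda$,

$$EG_j\ge(v-\varepsilon\sigma)n.$$

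Put $W_j=G_j-N_j$. By (1), $V_j\ge W_j\ge0$. The average over $j$ of $EV_j$ tends to $(w-1/\ell)n$. Hence the limiting average of $E(V_j-W_j)$ is at most $\varepsilon\sigma n$.

By (3) and the Poisson law of $N_j$, we have $EW_j^2\le C_n\sigma^2$, with $C_n$ independent of $\lambda$. For any $M>0$,

$$V_j\mathbf 1_{\{V_j>M\sigma\}}\le2(V_j-W_j)+2W_j\mathbf 1_{\{W_j>M\sigma/2\}}.$$

The last term has mean at most $4C_n\sigma/M$. Choose $M$ so that this is at most $\varepsilon\sigma n$. Shafts longer than $M\sigma$ then create pore volume at rate at most $3\varepsilon\sigma$ per column.

By Theorem 2(b), the remaining shafts in unsealed cavities create volume at rate at most $CM\sigma P/(1-P)$. This is $o(\sigma)$ as $F\to0$. The total rate is at least $c\sigma$ by (8). Since $\varepsilon$ is arbitrary, the share of the pore volume in unsealed cavities tends to zero.

**Surface area.** For $\ell=2$, a nonempty cavity is a single shaft. If it is sealed and has $k$ sites, it has $4k+2$ faces against the solid or the substrate. Shafts are created at rate at most $1/2=o(\sigma)$, so their end faces are negligible. The other pore sites form a vanishing share of the volume and have at most six faces each. Hence $S/P\to4$. ∎

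## 5 Results and Discussion

Taking $F$ to be a large constant times $\ell^{-4}$, with $\ell$ large, gives an infinite pore cluster at a porosity of at most $C/\ell$. For elongated grains this answers the connectivity question of [1] affirmatively. The porosity needed falls below any prescribed value, including the 20–25% found for $\ell=2$ [3] and the 3% of grain consolidation [2]. Theorem 2(b) shows that the order $1/\ell$ cannot be lowered while a fixed fraction of the cavities remains connected.

For the original grains, Theorem 1 gives

$$P=2\gamma_2\sqrt F+O\bigl(F\log(1/F)\bigr),\qquad0<\gamma_2\le1.$$

This rules out a logarithmic law at small $F$. It proves the exponent of [3], and adds a characterisation of the amplitude and an error bound.

### 5.1 Permeability

The permeability in [1] is estimated from Kozeny's expression $P^3/S^2$, on the assumption that effective and total porosity are close. For $\ell=2$, Theorem 3 shows that this expression is asymptotic to $P/16$ as $F\to0$. It also shows that the assumption fails, since almost all the pore volume is sealed. At small $F$, the Kozeny estimate therefore measures pores that carry no flow.

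### 5.2 Conductivity

The cementation exponent conjectured in [1] rests on a pore dimension below 3. Theorem 1 gives $M(N)\sim PN^3$ for every $F>0$, so the mass dimension is exactly 3. The lower values measured there cannot persist at large sizes, and Archie's law for this model cannot be derived from them.

## 6 Conclusions and Directions for Future Work

The connectivity of the deposit is governed by the product of grain length and porosity. Deposition without any later restructuring connects the pores at porosity of order $1/\ell$. Grains of a fixed length leave almost all the pore volume sealed as $F\to0$.

Three questions are not settled here.

1. We prove that $\theta$ is small when $\ell P$ is small, but not that it is exactly zero. Our threshold is the scale on which $\theta$ passes from near 0 to near 1.
2. The constant $C_0$ is not optimised, and Theorem 2(a) does not reach $\ell=2$. The evidence for percolation with the original grains remains numerical [3].
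3. We do not determine the permeability or conductivity of the infinite cluster.
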